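\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Sharp speed of convergence for non convex obstacle problems]{Sharp speed of convergence for obstacle problems with non convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The penalized viscous approximation of the obstacle problem for a Hamilton--Jacobi equation is shown to converge with speed $O(\e^{2/3})$ whenever the energy surfaces of the Hamiltonian have nonvanishing curvature. This holds in every dimension and without convexity, and improves the bound $O(\e^{1/2})$ of Cagnetti, Gomes and Tran. The exponent is attained by the double-well Hamiltonian, and the curvature condition is necessary for the estimate to hold uniformly in the potential. Degenerate curvature and weakly coupled systems are also treated, and a polynomial Hamiltonian is given for which the speed is exactly $\e^{1/2}$.
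\end{abstract}

\maketitle

\section{Introduction}

We study how fast the viscous approximation of an obstacle problem converges when the Hamiltonian is not convex. The general bound for the vanishing viscosity method is $O(\e^{1/2})$. It can be obtained by doubling variables \cite{CL} or by the adjoint method (see \cite{E,T}), and Cagnetti, Gomes and Tran \cite{CGT} proved it for penalized obstacle problems and for weakly coupled systems.

Qian, Sprekeler, Tran and Yu \cite{QSTY} showed that this bound is optimal for the Cauchy problem, for instance when the Hamiltonian is affine on an interval. For uniformly convex Hamiltonians which are regular enough in $x$ the speed is $O(\e|\log\e|)$, as shown by Cirant and Goffi \cite{CG} and by Chaintron and Daudin \cite{CD1,CD2}. Some strictly convex Hamiltonians are also treated in \cite{CG}. These improvements use the semiconcavity of the solutions, which is lost without convexity. For non convex conservation laws in one dimension, Tang, Teng and Xin \cite{TTX} found $L^1$ rates with exponents above $1/2$, assuming that the solution is piecewise smooth. Here we improve the exponent $1/2$ for a class of non convex Hamiltonians in any dimension, with no assumption on the singularities of the solution.

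\subsection{Outline of the paper}

There are three further sections, on the obstacle problem, on the optimality of the results, and on weakly coupled systems. Throughout, $n\ge2$ and $U\subset\R^n$ is a bounded domain with smooth boundary. All estimates are meant for $\e>0$ small enough, and $C,c$ denote positive constants independent of $\e$.

Section \ref{sectobs} concerns the problem
\begin{equation}\label{obs}
\left\{\begin{aligned}
\max\{u-\psi,\ u+H(x,Du)\}&=0&&\text{in }U,\\
u&=0&&\text{on }\partial U,
\end{aligned}\right.
\end{equation}
with $H:\ol U\times\R^n\to\R$ and $\psi:\ol U\to\R$ smooth, and its approximation
\begin{equation}\label{pen}
\left\{\begin{aligned}
u^\e+H(x,Du^\e)+\gamma^\e(u^\e-\psi)&=\e\Delta u^\e&&\text{in }U,\\
u^\e&=0&&\text{on }\partial U.
\end{aligned}\right.
\end{equation}
Here $\gamma^\e(s)=\gamma(s/\e)$, where $\gamma$ is smooth, vanishes on $(-\infty,0]$, satisfies $0<\gamma'\le1$ on $(0,+\infty)$, and is unbounded. Under the coercivity and compatibility conditions (H2.1) and (H2.2) below, \cite[Theorem 1.1]{CGT} states that
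\begin{equation}\label{old}
\|u^\e-u\|_{L^\infty}\le C\e^{1/2}.
\end{equation}
Our additional hypothesis involves only the \emph{energy surface}
\[
\Sigma:=\{(x,p)\in\ol U\times\R^n:\ u(x)+H(x,p)=0\},
\]
and it prescribes no sign.

\begin{Theorem}\label{main}
Assume {\rm(H2.1)} and {\rm(H2.2)}. Suppose that at every $(x,p)\in\Sigma$
\begin{equation}\label{curv}
D^2_pH(x,p)\xi\cdot\xi\ne0\qquad\text{for all }\xi\ne0\text{ with }D_pH(x,p)\cdot\xi=0.
\end{equation}
Then
\[
\|u^\e-u\|_{L^\infty}\le C\e^{2/3}.
\]
\end{Theorem}

Where $D_pH\neq0$, condition \eqref{curv} says that the level set of $H(x,\cdot)$ has nonzero Gaussian curvature. This level set may have any number of components, nested or side by side, and $H$ may increase or decrease across each of them. Nondegenerate local maxima and minima are allowed too. The condition can be checked without knowing $u$, since $\Sigma\subset\{-\psi\le H\le-\Phi\}$, where $\Phi$ is the sub-solution in (H2.2).

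For example, $H=h(x,|p|^2)$ satisfies \eqref{curv} wherever the derivative of $h$ in its last variable is not zero. In particular, the theorem applies to the double-well Hamiltonian
\[
H(x,p)=(|p|^2-1)^2-f(x),\qquad\text{with }f>1\text{ and }0\le\psi<f\text{ on }\ol U.
\]

We can also let the curvature vanish to finite order. This leads to the points \emph{of type $k$} of Definition \ref{deftype}, type $2$ being condition \eqref{curv}.

\begin{Theorem}\label{maink}
Assume {\rm(H2.1)} and {\rm(H2.2)}, and let $k\ge2$ be an integer. If every point of $\Sigma$ is of type $k$, then
\[
\|u^\e-u\|_{L^\infty}\le C\e^{k/(2k-1)}.
\]
\end{Theorem}

The proof has three steps. We set $\rho=\e^{k/(2k-1)}$.

\smallskip
\textbf{Step I: Localization.} We replace one of the two solutions by its sup-convolution $W$, and the other by its inf-convolution $V$, both with parameter $\rho$. Around a point where $W-V$ is almost maximal, on a ball of radius comparable to $\rho$, the gradients of $W$ and $V$ stay close to a single point of $\Sigma$.

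\smallskip
\textbf{Step II: Choice of the function to mollify.} Near that point the equation becomes convex or concave after multiplication by a positive function of the gradient (Lemma \ref{convexify}). The almost maximal points thus split into two disjoint compact sets. We mollify $W$ on the first and $V$ on the second.

\smallskip
\textbf{Step III: Conclusion.} Let $\sigma^2$ be the variance of the gradient with respect to the mollifier. The viscous terms are at most $C\e\sigma/\rho$, even in the presence of the multiplier (Lemma \ref{weighted}), whereas Jensen's inequality gains $c\sigma^k$. The difference is at most $C(\e/\rho)^{k/(k-1)}=C\rho$.

\smallskip
Sup- and inf-convolutions are standard tools (see \cite{LL,CIL}), and so is the mollification of sub-solutions of convex equations (see \cite{L}, and \cite{K} for error estimates). Steps I and II are what allows us to use the latter for an equation that is neither convex nor concave.

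\medskip
In Section \ref{sectopt} we show that these results are sharp. First we give two examples with fixed smooth data.

\begin{Theorem}\label{examples}
Let $U$ be the unit ball. The following data satisfy {\rm(H2.1)} and {\rm(H2.2)}.
\begin{itemize}
\item[(i)] Let $H=|p|^4-2|p|^2-\frac14(1+|x|^2)$, and let $\psi\ge\frac14(1+|x|^2)$ be smooth. Then \eqref{curv} holds on $\Sigma$, and
\[
\tfrac1{10}\e^{2/3}\le\|u^\e-u\|_{L^\infty}\le C\e^{2/3}.
\]
\item[(ii)] Let $H=(|p|^2-1)^2-2x\cdot p-2-\Lambda|x|^2$, with $\Lambda=\Lambda(n)$ large, and let $\psi\equiv5$. Then
\[
\e^{1/2}\le\|u^\e-u\|_{L^\infty}\le C\e^{1/2}.
\]
\end{itemize}
\end{Theorem}

By (ii), estimate \eqref{old} cannot be improved under (H2.1) and (H2.2) alone. One might hope to improve it as soon as $H(x,\cdot)$ is not affine on any segment. This is false as well: in (ii), $H(x,\cdot)$ is a polynomial of degree exactly four on every line.

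Next we show that \eqref{curv} is the exact condition for the speed $\e^{2/3}$ to hold uniformly in the potential. Let $\cH:\R^n\to\R$ be smooth, with $\cH(p)/|p|\to+\infty$ as $|p|\to\infty$, and suppose that $S:=\{\cH=0\}$ is not empty. For $\tau\in(0,1]$, let $\cE_\tau(\e)$ be the supremum of $\|u^\e-u\|_{L^\infty}$ over all smooth data of the form
\begin{equation}\label{class}
H(x,p)=\cH(P+p)-f(x),\quad P\in S,\quad f>0,\ \psi\ge0\text{ on }\ol U,\quad \|f\|_{C^1},\|\psi\|_{C^2}\le\tau.
\end{equation}
These data satisfy (H2.1), and (H2.2) with $\Phi=0$.

\begin{Theorem}\label{necessity}
Let $k\ge2$ be an integer.
\begin{itemize}
\item[(i)] If every point of $S$ is of type $k$ for $\cH$, then $\cE_\tau(\e)\le C\e^{k/(2k-1)}$ for $\tau$ small enough.
\item[(ii)] If $\cH(P+t\xi)=O(|t|^k)$ as $t\to0$ for some $P\in S$ and $\xi\ne0$, then for every $\tau$ there is $c>0$ such that $\cE_\tau(\e)\ge c\,\e^{k/(2k-1)}$.
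\end{itemize}
In particular, if \eqref{curv} holds on $S$, then $\cE_\tau(\e)$ is exactly of order $\e^{2/3}$ for small $\tau$. Otherwise, $\cE_\tau(\e)\ge c\,\e^{3/5}$ for every $\tau$.
\end{Theorem}

If $k$ is the least integer for which the hypothesis of (i) holds, then so does that of (ii). Hence the exponent $k/(2k-1)$ is sharp, in this uniform sense, for each such $\cH$. We do not determine the optimal speed when the energy surface has saddle points. There our method gives no upper bound better than \eqref{old}.

\medskip
Finally, in Section \ref{sectsys} we obtain the same improvement for the monotone weakly coupled systems considered in \cite{CGT}.

\section{Obstacle problem}\label{sectobs}

As in \cite{CGT}, we assume the following.
\begin{itemize}
\item[(H2.1)] For some $\beta>0$, both $\beta|H(x,p)|^2+D_xH(x,p)\cdot p$ and $H(x,p)/|p|$ tend to $+\infty$ as $|p|\to\infty$, uniformly in $x\in\ol U$.
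\item[(H2.2)] There is $\Phi\in C^2(U)\cap C^1(\ol U)$, vanishing on $\partial U$, such that $\Phi\le\psi$ and $\Phi+H(x,D\Phi)<0$ on $\ol U$.
\end{itemize}

\begin{Definition}\label{deftype}
A point $(x_0,p_0)\in\ol U\times\R^n$ is of type $2$ if \eqref{curv} holds there. It is of type $k\ge3$ if it is of type $2$, or if the following three conditions hold:
\begin{itemize}
\item[(a)] $D_pH(x_0,p_0)\ne0$;
\item[(b)] there is $s\in\{1,-1\}$ such that $sD_p^2H(x,p)\xi\cdot\xi\ge0$ for all $(x,p)$ near $(x_0,p_0)$ and all $\xi$ orthogonal to $D_pH(x,p)$;
\item[(c)] for each $\xi\ne0$, the function $t\mapsto H(x_0,p_0+t\xi)$ has a nonzero derivative of some order $j\in\{1,\dots,k\}$ at $t=0$.
\end{itemize}
\end{Definition}

At a point of type $2$ the form $D_p^2H$ is definite on $(D_pH)^\perp$, which is not trivial because $n\ge2$. So (b) holds in this case too. We call $s$ the \emph{sign} of the point. It is unique: this is clear for type $2$, and otherwise the validity of (b) with both signs would make the level set flat near $p_0$, against (c). The points of type $k$ with a given sign form a relatively open subset of $\ol U\times\R^n$.

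\subsection{Preliminary estimates}

Under (H2.1) and (H2.2), problem \eqref{pen} has a smooth solution (see \cite{L}). By \cite[Proposition 2.1 and Lemma 2.2]{CGT},
\begin{equation}\label{apriori}
\|u^\e\|_{L^\infty}+\|Du^\e\|_{L^\infty}\le C_1,\qquad u^\e\le\psi+C_1\e,
\end{equation}
with $C_1$ independent of $\e$. Moreover, $u^\e$ converges uniformly to the Lipschitz viscosity solution $u$ of \eqref{obs}.

We begin by writing the equation in convex form near a point of type $k$.

\begin{Lemma}\label{convexify}
Let $K$ be a compact set of points of type $k$ with sign $s$. There exist $r,\theta\in(0,1)$ with the following property. If $x\in\ol U$, $\dist((x,P),K)<r$ and $|e-H(x,P)|<r$, then there is a smooth function $\alpha$ on $B_r(P)$ such that $\theta\le\alpha\le1/\theta$, $|D\alpha|\le1/\theta$, and $G:=s\alpha\,(H(x,\cdot)-e)$ satisfies
\begin{equation}\label{kconv}
G(q)\ge G(p)+DG(p)\cdot(q-p)+\theta|q-p|^k\qquad\text{for }p,q\in B_r(P).
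\end{equation}
\end{Lemma}

\begin{proof}
By compactness, it is enough to construct $\alpha$, with uniform constants, for $(x,e,p)$ near a given $(x_0,e_0,p_0)$, where $(x_0,p_0)\in K$ and $e_0=H(x_0,p_0)$. Set $F=s(H(x,\cdot)-e)$.

Suppose that $(x_0,p_0)$ is of type $2$. Take $\alpha=1+\lambda F$, so that
\[
D^2G=(1+2\lambda F)D^2F+2\lambda\,DF\otimes DF.
\]
At $(x_0,e_0,p_0)$ we have $F=0$, and $D^2F$ is positive definite on $(DF)^\perp$. For $\lambda$ large, $D^2G$ is therefore positive definite at this point, and hence nearby. This gives \eqref{kconv}.

Suppose now that (a)--(c) hold. Choose coordinates $p=(p',p_n)$ in which $DF$ points in the positive $p_n$ direction at the base point. By the Implicit Function Theorem, locally
\[
g(p):=p_n+\varphi(p')=\alpha_0(p)F(p),
\]
where $\varphi$ and $\alpha_0>0$ are smooth, also in the parameters $(x,e)$. On $\{F=0\}$, for the tangent vector $\xi=(\xi',-D\varphi\cdot\xi')$, condition (b) gives
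\[
D^2\varphi\,\xi'\cdot\xi'=\alpha_0D^2F\xi\cdot\xi\ge0.
\]
Thus $\varphi$ is convex. Condition (c) for the vectors $(\xi',0)$ shows that $\sum_{j=2}^k|\partial_{\xi'}^j\varphi|\ge c$ for all unit $\xi'$, at the base point and hence nearby.

We now use a standard argument for convex functions of finite type (compare \cite{BNW}). The function $\phi(t)=\varphi(p'+t\xi')-\varphi(p')-tD\varphi(p')\cdot\xi'$ is nonnegative and nondecreasing for $t\ge0$. By Taylor's formula and the equivalence of norms on polynomials of degree at most $k$, for small $t\geq 0$
\[
\phi(t)=\max_{[0,t]}|\phi|\ge c\sum_{j=2}^k|\phi^{(j)}(0)|t^j-Ct^{k+1}\ge ct^k.
\]
Take $\alpha=\alpha_0(1+g)$, in a neighborhood where $|g|\le1/4$. Then $G=g+g^2$, and
\begin{align*}
G(q)-G(p)-DG(p)\cdot(q-p)
&=(1+2g(p))\big[g(q)-g(p)-Dg(p)\cdot(q-p)\big]+|g(q)-g(p)|^2\\
&\ge c|q'-p'|^k+|g(q)-g(p)|^k.
\end{align*}
Since $|q-p|\le C(|q'-p'|+|g(q)-g(p)|)$, we obtain \eqref{kconv}.
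\end{proof}

Let $\eta=c_n\exp(-1/(1-|x|^2))$ be the standard mollifier in $B_1$, and let $\eta_\delta=\delta^{-n}\eta(\cdot/\delta)$. Then
\begin{equation}\label{fisher}
\int_{B_\delta}\frac{|D\eta_\delta|^2}{\eta_\delta}\,dx=\frac{C}{\delta^2}.
\end{equation}
If $W$ is semiconvex, $\Delta W$ will denote its pointwise Laplacian. This exists almost everywhere by Alexandrov's theorem, and is the density of the absolutely continuous part of the distributional Laplacian. The next lemma controls the viscous term after multiplication by $\alpha$.

\begin{Lemma}\label{weighted}
Let $B$ be a closed ball with center $\ol p$ and radius at most $1$. Let $\alpha$ be smooth, with $0\le\alpha\le\Lambda$ and $|D\alpha|\le\Lambda$ on $B$. Suppose that, in a neighborhood of $\ol B_\delta(x_0)$, the function $W+|x|^2/(2\delta)$ is convex and $DW\in B$ a.e. Set
\[
\sigma^2:=\int|DW-\ol p|^2\,\eta_\delta(x-x_0)\,dx.
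\]
Then, with $C=C(n)$,
\[
|\Delta(W*\eta_\delta)(x_0)|\le\frac{C\sigma}\delta,\qquad
\int\alpha(DW)\,\Delta W\,\eta_\delta(x-x_0)\,dx\le\frac{C\Lambda\sigma}\delta.
\]
\end{Lemma}

\begin{proof}
We may take $x_0=0$. Set $q=DW-\ol p$. Then $\Delta(W*\eta_\delta)(0)=-\int q\cdot D\eta_\delta\,dx$, and the first bound follows from \eqref{fisher} and the Cauchy--Schwarz inequality.

For the second, assume first that $W$ is smooth. Since $\Delta W+n/\delta\ge0$ and $|\alpha(DW)-\alpha(\ol p)|\le\Lambda|q|$,
\[
\alpha(DW)\Delta W\le(\alpha(\ol p)+\Lambda|q|)\Delta W+\frac{2n\Lambda}\delta|q|.
\]
The field $|q|q$ is $C^1$, and $D^2W\ge-I/\delta$ gives $\dv(|q|q)\ge|q|\Delta W-|q|/\delta$. Therefore
\[
\alpha(DW)\Delta W\le\dv\big[(\alpha(\ol p)+\Lambda|q|)q\big]+\frac{(2n+1)\Lambda}\delta|q|.
\]
We multiply by $\eta_\delta$ and integrate by parts. As $|q|\le1$, the bound follows as before.

In general, we apply this to mollifications $W_j\to W$. The functions $\alpha(DW_j)\Delta W_j$ are bounded below by $-n\Lambda/\delta$ and converge a.e. to $\alpha(DW)\Delta W$, while $DW_j\to DW$ in $L^2(B_\delta)$. Fatou's lemma concludes the proof.
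\end{proof}

\subsection{A quantitative Maximum Principle}

All our upper bounds come from the following result. From now on
\[
\rho:=\e^{k/(2k-1)},\qquad\text{so that}\qquad(\e/\rho)^{k/(k-1)}=\rho.
\]

\begin{Proposition}\label{key}
Let $H$ be smooth, with $H\to+\infty$ as $|p|\to\infty$ uniformly in $x$. Let $\Gamma\subset\ol U\times\R$ be compact, and suppose that every point of
\[
K:=\{(x,p):\ (x,H(x,p))\in\Gamma\}
\]
is of type $k$. For every $L\ge1$ there exist $C_0,\e_0>0$ such that the following holds whenever $0<\e<\e_0$, $\e_1,\e_2\in[0,\e]$ and $\mu_1\le0\le\mu_2$.

Let $w,v,E$ be $L$-Lipschitz functions on $\ol U$. Assume that the graph of $E$ lies in $\Gamma$, that $w=v$ on $\partial U$, and that $m:=\max_{\ol U}(w-v)>9L^2\rho$. If
\[
H(x,Dw)\le E+\mu_1+\e_1\Delta w,\qquad H(x,Dv)\ge E+\mu_2+\e_2\Delta v
\]
in the viscosity sense in $\Omega:=\{w-v>m-9L^2\rho\}$, then
\[
\mu_2-\mu_1\le C_0\rho.
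\]
\end{Proposition}

\begin{proof}
Split $K$ into the disjoint compact sets $K^+$ and $K^-$ according to the sign. Take $r,\theta$ for which Lemma \ref{convexify} holds for both sets, with $r$ so small that their $r$-neighborhoods are disjoint. A constant $\kappa\in(0,r/60)$ will be fixed in Step III. Until then, the constants do not depend on $\kappa$.

\smallskip
\textbf{Step I: Convolutions.} Set
\[
W(x):=\max_{y\in\ol U}\Big\{w(y)-\frac{|x-y|^2}{2\rho}\Big\},\qquad
V(x):=\min_{y\in\ol U}\Big\{v(y)+\frac{|x-y|^2}{2\rho}\Big\}.
\]
Both $W$ and $-V$ become convex after adding $|x|^2/(2\rho)$. For $x\in\ol U$ the extrema are attained within distance $2L\rho$ of $x$, and $W-w$ and $v-V$ lie between $0$ and $L^2\rho/2$. Also, $|DW|,|DV|\le2L$ a.e. in $U$. Define
\[
M:=\max_{\ol U}(W-V)\ge m,\qquad N:=\{x\in\ol U:\ W(x)-V(x)\ge M-\kappa^2\rho\}.
\]

Let $x\in N$. Then $(w-v)(x)\ge m-2L^2\rho$, so $w-v\ge m-8L^2\rho>0$ on $\ol B_{3L\rho}(x)\cap\ol U$. Hence this ball does not meet $\partial U$, and it lies in $\Omega$. A test function for $W$ or $V$ at a point of $B_\rho(x)$ yields, by translation, a test function for $w$ or $v$ at the corresponding extremal point, which belongs to $\ol B_{3L\rho}(x)$. Freezing the coefficients at $x$, we get
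\begin{equation}\label{frozen}
\begin{aligned}
H(x,DW(\cdot))&\le E(x)+\mu_1+C_2\rho+\e_1\Delta W,\\
H(x,DV(\cdot))&\ge E(x)+\mu_2-C_2\rho+\e_2\Delta V
\end{aligned}
\qquad\text{in }B_\rho(x).
\end{equation}
These inequalities hold in the viscosity sense, and therefore almost everywhere.

\smallskip
\textbf{Step II: The gradients are almost constant.} Let $x\in N$, and take $p\in D^-W(x)$ and $q\in D^+V(x)$. Write $l(h)=W(x)+p\cdot h$. For $|h|\le\rho$,
\[
l(h)-\frac{|h|^2}{2\rho}\le W(x+h)\le V(x+h)+M\le l(h)+\kappa^2\rho+(q-p)\cdot h+\frac{|h|^2}{2\rho}.
\]
Taking $|h|=\kappa\rho$ we find $|p-q|\le2\kappa$. So, for $|h|\le2\kappa\rho$, both $W(x+h)$ and $V(x+h)+M$ lie between $l(h)-2\kappa^2\rho$ and $l(h)+7\kappa^2\rho$. If $W$ is differentiable at $x'\in B_{\kappa\rho}(x)$, semiconvexity then gives
\[
(DW(x')-p)\cdot h\le9\kappa^2\rho+\tfrac12\kappa^2\rho\qquad\text{for }|h|=\kappa\rho.
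\]
Thus $|DW(x')-p|\le10\kappa$. The same argument applies to $V$.

Now set
\[
\delta:=\frac{\kappa^2\rho}{8L},\qquad\ol W:=W*\eta_\delta,\qquad\ol V:=V*\eta_\delta,\qquad P:=D\ol W.
\]
For every $x\in N$ we have
\begin{equation}\label{flat}
|DW-P(x)|,\ |DV-P(x)|\le20\kappa\qquad\text{a.e. in }B_{\kappa\rho}(x),
\end{equation}
and
\begin{equation}\label{close}
|\ol W(x)-W(x)|,\ |\ol V(x)-V(x)|\le2L\delta=\kappa^2\rho/4.
\end{equation}

\smallskip
\textbf{Step III: Splitting of $N$.} We average \eqref{frozen} against $\eta_\delta(\cdot-x)$. By \eqref{flat}, and by Lemma \ref{weighted} applied to $W$ and $-V$ with $\alpha=1$,
\[
\mu_2-\omega\le H(x,P(x))-E(x)\le\mu_1+\omega,\qquad\omega:=C(\kappa+\rho+\e/\delta).
\]
Since $\mu_1\le0\le\mu_2$, it follows that $|H(x,P(x))-E(x)|\le\omega$ and $|\mu_1|,|\mu_2|\le2\omega$.

We can make $\omega$ as small as we wish by fixing first $\kappa$ and then $\e_0$, because $\e/\rho\to0$. Recall that $|P(x)|\le2L$ and that $\Gamma$ is compact. We may therefore ensure that, for all $x\in N$,
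\begin{equation}\label{near}
\dist((x,P(x)),K)<r,\qquad|H(x,P(x))-E(x)|+|\mu_1|+|\mu_2|+C_2\rho<r.
\end{equation}
As $P$ is continuous, the sets
\[
N^\pm:=\{x\in N:\ \dist((x,P(x)),K^\pm)<r\}
\]
are relatively open in $N$. They are disjoint and cover $N$, so they are also compact. At least one of them contains a point where $W-V=M$.

\smallskip
\textbf{Step IV: The convex case.} Suppose that $N^+$ contains such a point, and let $\hat x$ maximize $\ol W-V$ over $N^+$. By \eqref{close}, $(W-V)(\hat x)\ge M-\kappa^2\rho/2$. Hence $\hat x$ is an interior point of $N$, and so of $N^+$. We can therefore use $\ol W$ as a test function for $V$ at $\hat x$. Set
\[
\ol p:=D\ol W(\hat x),\qquad e:=E(\hat x)+\mu_1+C_2\rho,\qquad F:=H(\hat x,\cdot)-e.
\]
Then \eqref{frozen} gives
\begin{equation}\label{two}
F(\ol p)\ge\mu_2-\mu_1-2C_2\rho-\e|\Delta\ol W(\hat x)|,\qquad F(DW)\le\e_1\Delta W\quad\text{a.e. in }B_\rho(\hat x).
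\end{equation}
By \eqref{near}, Lemma \ref{convexify} provides $\alpha$ such that $G=\alpha F$ satisfies \eqref{kconv} in $B_r(P(\hat x))$. By \eqref{flat}, Lemma \ref{weighted} applies at $\hat x$. Let $\sigma$ be as in that lemma.

We average \eqref{kconv} with $p=\ol p$ and $q=DW$. The linear term disappears, since $\ol p$ is the average of $DW$. Using H\"older's inequality, \eqref{two} and Lemma \ref{weighted}, we obtain
\begin{align*}
G(\ol p)+\theta\sigma^k&\le\int G(DW)\,\eta_\delta(x-\hat x)\,dx\\
&\le\e_1\int\alpha(DW)\,\Delta W\,\eta_\delta(x-\hat x)\,dx\le\frac{C\e\sigma}\delta.
\end{align*}
We also have $|\Delta\ol W(\hat x)|\le C\sigma/\delta$. The first inequality in \eqref{two} and Young's inequality now yield
\[
\alpha(\ol p)(\mu_2-\mu_1-2C_2\rho)\le\frac{C\e\sigma}\delta-\theta\sigma^k\le C\Big(\frac\e\delta\Big)^{k/(k-1)}\le C\rho.
\]
Since $\alpha\ge\theta$, this is the desired estimate.

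\smallskip
\textbf{Step V: The concave case.} Otherwise, let $\hat x$ maximize $W-\ol V$ over $N^-$. As before, $\hat x$ is an interior point. Set $\ol p:=D\ol V(\hat x)$, $e:=E(\hat x)+\mu_2-C_2\rho$ and $F:=e-H(\hat x,\cdot)$. Then
\[
F(\ol p)\ge\mu_2-\mu_1-2C_2\rho-\e|\Delta\ol V(\hat x)|,\qquad F(DV)\le\e_2\Delta(-V)\quad\text{a.e. in }B_\rho(\hat x).
\]
By \eqref{flat}, $DV\in\ol B_{40\kappa}(\ol p)\subset B_r(P(\hat x))$ a.e. in $B_{\kappa\rho}(\hat x)$. We take $\alpha$ from Lemma \ref{convexify} with $s=-1$, and apply Lemma \ref{weighted} to $-V$ and $p\mapsto\alpha(-p)$. The computation of Step IV is then unchanged.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{maink}}\label{proofmain}

Theorem \ref{main} is the case $k=2$ of Theorem \ref{maink}. To prove the latter, let $E=-u$ and let $\Gamma$ be its graph, so that $K=\Sigma$. By \eqref{apriori}, $u$ and $u^\e$ have a common Lipschitz constant $L\ge1$.

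Suppose that $m:=\max(u^\e-u)>18L^2\rho+2C_1\e$, and take $w=u^\e$ and $v=u$. In $\Omega$ we have $u^\e-u>m/2>C_1\e$, so $u<\psi$ by \eqref{apriori}. Since $\gamma^\e\ge0$,
\[
H(x,Du^\e)\le E-\frac m2+\e\Delta u^\e,\qquad H(x,Du)\ge E\qquad\text{in }\Omega.
\]
Proposition \ref{key} gives $m\le2C_0\rho$.

Suppose next that $m:=\max(u-u^\e)>18L^2\rho$, and take $w=u$ and $v=u^\e$. In $\Omega$ we have $u^\e<u-m/2<\psi$, so the penalization vanishes. Thus
\[
H(x,Du)\le E,\qquad H(x,Du^\e)\ge E+\frac m2+\e\Delta u^\e\qquad\text{in }\Omega,
\]
and again $m\le2C_0\rho$. As $\e\le\rho$, in all cases $\|u^\e-u\|_{L^\infty}\le C\rho$. \qed

\section{Optimality of the speed of convergence}\label{sectopt}

\subsection{Proof of Theorem \ref{examples}}

In both examples (H2.1) is clear, and (H2.2) holds with $\Phi=0$. We write $r=|x|$ and identify radial functions with their profiles.

\begin{proof}[Proof of {\rm(i)}]
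Let $\cH(p)=|p|^4-2|p|^2$ and $f=(1+r^2)/4$. By comparison, $0\le u,u^\e\le1/2$. On $\Sigma$ we then have $\cH(p)=f-u\ge-1/4$, so $|p|\ne1$. If $D\cH(p)\cdot\xi=0$, it follows that $p\cdot\xi=0$ and $D^2\cH(p)\xi\cdot\xi=4(|p|^2-1)|\xi|^2$. Hence \eqref{curv} holds, and Theorem \ref{main} gives the upper bound.

\smallskip
\textbf{Step I: A bound from below for $u$.} Let $w$ solve
\[
w'=-\Big(1+\sqrt{1+f-w}\Big)^{1/2},\qquad w(1)=0.
\]
As long as the solution exists in $[1/2,1]$ we have $1\le-w'\le3/2$, and so $0\le w\le3/4$. Thus $w$ is smooth on the whole interval, and $w+\cH(Dw)=f$ there. Since $w(1/2)\ge1/2>f(1/2)$, there is a unique $r_0\in(1/2,1)$ with $w(r_0)=f(r_0)=:f_0$. Note that $w'(r_0)=-\sqrt2$.

Consider the function equal to $f$ for $r\le r_0$ and to $w$ for $r\ge r_0$. It lies below $\psi$. For $r\le r_0$ its superdifferential is contained in $\ol B_{\sqrt2}$, where $\cH\le0$. It is therefore a sub-solution of \eqref{obs}, and
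\begin{equation}\label{below}
u\ge f_0\qquad\text{on }\{r=r_0\}.
\end{equation}

\smallskip
\textbf{Step II: A bound from above for $u^\e$.} The function $u^\e$ is a sub-solution of
\begin{equation}\label{nopen}
z+\cH(Dz)-f-\e\Delta z=0.
\end{equation}
Comparison in the annulus $\{1/2<r<1\}$ gives $u^\e\le w+C\e$ there. Let $\delta=\e^{2/3}/5$ and
\[
\phi:=f_0-\frac\delta2-\frac\delta\e(r-r_0+2\delta)_+^2\qquad\text{for }r\le r_0+\delta.
\]
Recall that $f$ is increasing, with $1/4\le f'\le1/2$ on $[1/2,1]$. For $r<r_0-2\delta$, the function $\phi$ is constant and $\phi\ge f$. For $r_0-2\delta<r\le r_0+\delta$,
\[
\phi-f\ge-\delta-\frac{9\delta^3}\e,\qquad
\cH(D\phi)\ge-\frac{72\delta^4}{\e^2}=-\frac{72}{125}\delta,\qquad
-\e\Delta\phi\ge2\delta.
\]
Since $\delta^3/\e=\e/125=o(\delta)$, the $C^{1,1}$ function $\phi$ is a super-solution of \eqref{nopen} almost everywhere, hence in the viscosity sense. On $\{r=r_0+\delta\}$ we have $u^\e\le f_0-\delta+C\e\le\phi$. By comparison, $u^\e\le f_0-\delta/2$ on $\{r=r_0\}$. Together with \eqref{below}, this proves the lower bound.
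\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The upper bound is \eqref{old}. For the lower bound, let $\e\le1/4$ and $s=(r^2+\e^2)^{1/2}$. Fix a smooth $\chi\ge0$ which vanishes on $B_{1/2}$ and equals $4$ on $\partial U$, and set
\[
\phi:=2+\sqrt\e+s-\chi.
\]
Then $\phi<\psi$ in $U$ and $\phi\le0$ on $\partial U$. In $B_{1/2}$, since $s\ge\e$ and $n\ge2$,
\begin{align*}
\phi+H(x,D\phi)-\e\Delta\phi
&\le\sqrt\e+s+\frac{\e^4}{s^4}-\frac{2(s^2-\e^2)}s-\frac{(n-1)\e}s-\frac{\e^3}{s^3}\\
&\le\sqrt\e-s-\frac\e{2s}<0.
\end{align*}
Outside $B_{1/2}$ the $C^2$ norm of $\phi$ is bounded independently of $\e$, so the left-hand side is negative there too if $\Lambda$ is large. Thus $\phi$ is a sub-solution of \eqref{pen}, and $u^\e(0)\ge2+\sqrt\e$.

Now let $z=2+r+Ar^{3/2}$. For $0<r\le1$ and $A$ large,
\[
z+H(x,Dz)\ge(9A^2-2A-1-\Lambda)\,r\ge0.
\]
At the origin, $z(0)+H(0,p)=(|p|^2-1)^2\ge0$ for every $p$. Hence $z$ is a super-solution of \eqref{obs}, and $u(0)\le2$.
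\end{proof}

\subsection{Proof of Theorem \ref{necessity}}

We first check that \eqref{apriori} holds uniformly in the class \eqref{class}. By comparison, $0\le u^\e\le\tau$. Since $\cH$ is superlinear and $S$ is compact, a fixed large multiple of $\dist(\cdot,\partial U)$ is an upper barrier near $\partial U$. So $|Du^\e|\le C$ on $\partial U$. At an interior maximum of $|Du^\e|^2$, differentiation of \eqref{pen} gives
\[
(1+(\gamma^\e)')|Du^\e|^2\le(Df+(\gamma^\e)'D\psi)\cdot Du^\e,
\]
whence $|Du^\e|\le C$ there. Finally, at a positive maximum of $u^\e-\psi$,
\[
\gamma^\e(u^\e-\psi)\le\e\Delta\psi-\cH(P+D\psi)+f\le C,
\]
and so $u^\e\le\psi+C\e$.

\begin{proof}[Proof of {\rm(i)}]
For small $\tau$, every point of $\{|\cH|\le\tau\}$ is of type $k$. We repeat the argument of Section \ref{proofmain} with the Hamiltonian $\cH$, the functions $u+P\cdot x$ and $u^\e+P\cdot x$, and with $E=f-u$ and $\Gamma=\ol U\times[-\tau,\tau]$. The constants in Proposition \ref{key} do not depend on $P$, $f$ or $\psi$.
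\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We construct a solution $u$ with fast oscillations in the direction $\xi$, which the viscosity averages out. Let $|\xi|=1$ and $h(t)=\cH(P+t\xi)$. If $h$ vanishes near $0$, we move $P$ to an endpoint of the maximal segment on which it vanishes. We may thus assume that $h(t)=O(|t|^k)$, and that $h$ is not identically zero in any neighborhood of $0$.

\smallskip
\textbf{Step I: Choice of the amplitude.} For $0<a\le1$ set
\[
J=J(a):=\max_\nu\Big|\int h(at)\,d\nu(t)\Big|,\qquad\omega=\omega(a):=\max_{[-a,a]}|h'|,
\]
where $\nu$ ranges over the probability measures on $[-1,1]$ with mean zero which are supported on at most two points. The function $J$ is continuous and nondecreasing, with $J\le Ca^k$ and $J\le a\omega$.

Let $g(t)=h(t)-th(a)/a$. The integrals above do not change if $h$ is replaced by $g$. The pairs of points $\{t,a\}$ give $|g(t)|\le2J$ for $t\in[-a,0]$, and then the pairs $\{-a,t\}$ give
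\begin{equation}\label{gbound}
|g|\le4J\qquad\text{on }[-a,a].
\end{equation}
In particular $J>0$, since otherwise $h$ would be linear, hence zero, on $[-a,a]$. Interpolating between $g$ and its derivative of order $3k$,
\[
\max_{[-a,a]}|g'|\le C\big(J/b+b^{3k-1}\big)\qquad\text{for }0<b\le a.
\]
We take $b=\min\{a,J^{1/(3k)}\}$. Since $h'=g'-g'(0)$ and $a\ge cJ^{1/k}$,
\[
a^2\omega^3\le C\big(J^3/a+J^{3-1/k}\big)\le CJ^{3-1/k}.
\]
Let $\vartheta>0$ be a small number, to be fixed at the end. The constants $C$ below do not depend on it. Choose $a$ so that $J=(\vartheta\e)^{k/(2k-1)}$. Then $a\to0$ as $\e\to0$, and
\begin{equation}\label{scale}
a^2\omega^3\le C\vartheta\e J.
\end{equation}

\smallskip
\textbf{Step II: The data.} Take a maximizing measure $\nu$, and a $1$-periodic step function with distribution $\nu$ and at most two jumps per period. Let $\phi'$ be its mollification at scale $1/100$, and let $\phi$ be the periodic primitive with mean zero. Then $|\phi|,|\phi'|\le1$ and $|\phi''|\le C$. The mollification changes the step function on at most $4/100$ of the period, so \eqref{gbound} gives
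\begin{equation}\label{gap}
\Big|\int_0^1h(a\phi')\,dt\Big|\ge J/2.
\end{equation}
Set $\ell=Aa\omega$, with $A\ge1$ to be chosen, and $z(t)=a\ell\,\phi(t/\ell)$.

Fix concentric balls $B^1\Subset B^2\Subset B^3\Subset B^4\Subset U$, and write $B^5=U$. Take $\zeta_j\in C_c^\infty(B^{j+1};[0,1])$ equal to $1$ on $B^j$. For $\lambda\in(0,1)$ define
\[
u:=\lambda\zeta_4+\zeta_1z(\xi\cdot x),\qquad\psi:=\lambda(\zeta_4+\zeta_2),\qquad
f:=u+\cH(P+Du)+A_0\lambda(1-\zeta_3).
\]
Here $A_0$ is a constant, independent of $\lambda$, such that $|\cH(P+\lambda D\zeta_4)|<A_0\lambda$. For small $\e$ we have $f>0$. Also, $u\le\psi$ with equality outside $B^3$, and $u+\cH(P+Du)\le f$ with equality in $B^3$. So $u$ is the solution of \eqref{obs} for these data.

In $B^2$ we have
\[
Du=\zeta_1a\phi'\xi+O(a\ell),\qquad D^2u=\zeta_1\frac a\ell\phi''\,\xi\otimes\xi+O(a),\qquad
|\xi\cdot D\cH(P+Du)|\le\omega+Ca\ell.
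\]
Hence $\|f\|_{C^1}\le C\lambda+C/A+o(1)$ as $\e\to0$. We fix $\lambda$ small and $A$ large, depending on $\tau$, so that the data belong to the class \eqref{class}.

\smallskip
\textbf{Step III: Conclusion.} Let $e=\|u^\e-u\|_{L^\infty}$. We may assume that $e\le\lambda/2$, so that the penalization vanishes in $B^1$. In this ball $f=\lambda+F(\xi\cdot x)$, where $F=z+h(z')$ is $\ell$-periodic and $|F|\le2\ell$. By \eqref{gap}, its mean $\ol F$ satisfies $|\ol F|\ge J/2$.

Let $\chi$ be the periodic solution with mean zero of $-\e\chi''=F-\ol F$. Then $|\chi'|\le C\ell^2/\e$, and \eqref{scale} gives
\[
\omega|\chi'|\le C\vartheta J\le C\vartheta a\omega.
\]
For small $\vartheta$ we thus have $|\chi'|\le a$, and $|\chi|+|h(\chi')|\le(\ell+\omega)\max|\chi'|\le C\vartheta J$. The function $Y=\lambda+\ol F+\chi(\xi\cdot x)$ satisfies
\[
Y+\cH(P+DY)-f-\e\Delta Y=\chi+h(\chi')\qquad\text{in }B^1.
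\]
Consequently $|\mathcal L(u^\e-Y)|\le C\vartheta J$ in $B^1$, where $\mathcal LZ=Z+\mathbf b\cdot DZ-\e\Delta Z$ for some vector field with $|\mathbf b|\le C$.

Let $R=\max_{\ol{B^1}}|u-Y|$. In $B^1$, the difference $u-Y$ is an $\ell$-periodic function of $\xi\cdot x$ with mean $-\ol F$. Hence $R\ge J/2$, and $R$ is attained at a point $x_1$ within distance $\ell$ of the center. Fix a nonnegative $\zeta\in C_c^\infty(B^1)$, independent of $\e$ and $\vartheta$, which equals a constant $c_0>0$ near the center and is so small that $|\mathcal L\zeta|\le1$. By the Maximum Principle,
\[
|u^\e-Y|\le(R+e)(1-\zeta)+C\vartheta J\qquad\text{in }B^1.
\]
At $x_1$ this gives $R-e\le(R+e)(1-c_0)+C\vartheta J$, and therefore $2e\ge c_0J/2-C\vartheta J$. Fixing $\vartheta$ small, we conclude that $e\ge c_0J/8=c\,\e^{k/(2k-1)}$.
\end{proof}

It remains to justify the last assertion of Theorem \ref{necessity}. Since $n\ge2$, the hypothesis of (ii) always holds with $k=2$. It holds with $k=3$ exactly when \eqref{curv} fails at some point of $S$.

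\section{Weakly coupled systems of Hamilton--Jacobi equations}\label{sectsys}

Proposition \ref{key} applies just as well to the system
\begin{equation}\label{sys}
c_{j1}u_1^\e+c_{j2}u_2^\e+H_j(x,Du_j^\e)=\e\Delta u_j^\e\quad\text{in }U,\qquad u_j^\e=0\quad\text{on }\partial U,\qquad j=1,2.
\end{equation}
We assume the following.
\begin{itemize}
\item[(H4.1)] $H_1$ and $H_2$ are smooth and satisfy (H2.1).
\item[(H4.2)] $c_{12},c_{21}\le0$, and $c_{j1}+c_{j2}\ge c_*>0$ for $j=1,2$.
\item[(H4.3)] There are $\Phi_1,\Phi_2\in C^2(U)\cap C^1(\ol U)$, vanishing on $\partial U$, such that $c_{j1}\Phi_1+c_{j2}\Phi_2+H_j(x,D\Phi_j)<0$ on $\ol U$ for $j=1,2$.
\end{itemize}
By \cite[Section 3]{CGT}, the solutions of \eqref{sys} are uniformly Lipschitz, and converge with speed $O(\e^{1/2})$ to the viscosity solution $(u_1,u_2)$ of the system with $\e=0$. Set $E_j:=-c_{j1}u_1-c_{j2}u_2$.

\begin{Theorem}
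Assume {\rm(H4.1)--(H4.3)}. Suppose that, for $j=1,2$, every point $(x,p)$ with $H_j(x,p)=E_j(x)$ is of type $k$ for $H_j$. Then
\[
\|u_j^\e-u_j\|_{L^\infty}\le C\e^{k/(2k-1)},\qquad j=1,2.
\]
\end{Theorem}

\begin{proof}
Let $L\ge1$ be a common Lipschitz constant of $u_j^\e$, $u_j$ and $E_j$. We may assume that $m:=\max_j\max_{\ol U}(u_j^\e-u_j)$ is attained for $j=1$. Where $u_1^\e-u_1>m-9L^2\rho$, condition (H4.2) gives
\[
c_{11}(u_1^\e-u_1)+c_{12}(u_2^\e-u_2)\ge c_*m-9c_{11}L^2\rho=:\mu.
\]
If $\mu>0$, then $m>9L^2\rho$, because $c_{11}\ge c_*$. Moreover, on the set just considered,
\[
H_1(x,Du_1^\e)\le E_1-\mu+\e\Delta u_1^\e,\qquad H_1(x,Du_1)\ge E_1.
\]
Proposition \ref{key} then yields $\mu\le C_0\rho$. Hence $m\le C\rho$, whatever the sign of $\mu$. The bound for $u_j-u_j^\e$ is obtained in the same way, with $w=u_1$, $v=u_1^\e$, $\mu_1=0$ and $\mu_2=\mu$.
\end{proof}

\end{document}
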